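\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}

\begin{document}

\title{Monotonicity characterizes the Competitive rule\\ under additive utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Divisible goods are shared by a variable set of agents with additive
utilities. We show that the \textit{Competitive Equilibrium with Equal
Incomes} is the only efficient rule that splits a single good equally and
hurts nobody when a good is added or another agent leaves. No welfarism,
consistency, invariance or continuity is assumed, and the result extends to
the division of a cake.

If the rule depends only on preferences and ignores agents who like nothing,
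continuity can replace the population axiom. For bads, an efficient and
resource monotonic rule that depends only on preferences must put the entire
burden on one agent.
\end{abstract}

\section{Introduction}

Heirs dividing an estate, or users dividing a pool of machines, rarely know
at the outset the final list of items and of claimants. Another asset may
turn up, and a claimant may withdraw. If the division rule lets such an event
hurt somebody, that person has a reason to hide the asset or to keep the
claimant from leaving. Two classic solidarity axioms exclude this.
\textit{Resource Monotonicity} (\textbf{RM}) asks that nobody lose when goods
are added. \textit{Population Monotonicity} (\textbf{PM}) asks that nobody
lose when other agents leave.

Under additive utilities, RM is one of the two main arguments that
Bogomolnaia, Moulin, Sandomirskiy and Yanovskaia (\cite{BMSY}) give for the
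\textit{Competitive} rule against the \textit{Egalitarian} one. The
Competitive rule gives everyone the same budget and lets prices clear the
market (\cite{V}); equivalently, it maximizes the Nash product of utilities
(\cite{EG}). Segal-Halevi and Sziklai (\cite{SS}) show that it meets both RM
and PM. How much these facts recommend the rule depends on how many other
rules pass the same tests. So far this was known only within particular
families of welfare maximizers.

We show that no other fair and efficient rule passes them. \textit{If an
efficient rule meets RM and PM, and divides a manna consisting of a single
good in equal shares, then it is the Competitive rule} (Theorem 1). The
requirement about a single good follows from the Fair Share Guarantee, from
No Envy, or from the equal treatment of agents with the same preferences. The
same characterization holds for the division of a cake (Proposition 1).

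The axioms do not mention prices. They do not ask that the rule maximize
anything, or that it depend only on the set of feasible utilities. Nor do
they restrict its reaction to a change of preferences, as the
characterization by Independence of Lost Bids in \cite{BMSY} does. The
conclusion also reverses a familiar pattern: in bargaining theory and in
Arrow-Debreu economies, monotonicity is the standard argument
\textit{against} the Nash product and competitive prices.

If the rule depends only on preferences and ignores agents who like nothing,
as in the model of \cite{BMSY}, we can replace PM by continuity in the
marginal utilities (Theorem 2). Resource Monotonicity is then the only
solidarity axiom needed. Applied to \textit{bads}, the same axiom leaves only
the rules under which one fixed agent does all the unpleasant work
(Proposition 2).

\paragraph{Contents}

Section 2 reviews earlier work. Section 3 sets up the model and Section 4
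lists the axioms. Section 5 states the results, for goods (5.1 and 5.2), for
cakes (5.3) and for bads (5.4). The proofs are in Section 6.

\section{Related literature}

\hskip 0.5cm 1. The closest result is in \cite{SS}. Consider the rules
maximizing $\sum_{i}w(U_{i})$, where $w$ is smooth and increasing and
utilities are either absolute or normalized by the value of the whole cake.
Among these, only the Nash product is single-valued, Resource Monotonic and
guarantees Fair Shares. Theorem 1 drops the restriction to a family of rules.
Once it is dropped, those properties no longer suffice: see the example
``Drop PM'' in Subsection 5.1. For indivisible goods, the Nash product has
been characterized among welfarist rules (\cite{YS}; see also \cite{CST}),
and on the domain of binary utilities (\cite{BST}).\smallskip

2. The classic characterizations of the Competitive rule rely on Maskin
Monotonicity or its variants (\cite{H}, \cite{G}, and Proposition 3 in
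\cite{BMSY}), or on consistency and replication invariance (\cite{T88}).
Those of the Nash bargaining solution rely on independence of irrelevant
alternatives (\cite{N}) or on consistency (\cite{L}). All these axioms
require an outcome to stay \textit{the same} in two related problems, whereas
RM and PM are only inequalities. We borrow from Thomson (\cite{T83}) and
Lensberg (\cite{L}) the general idea of embedding a problem in a larger one
with auxiliary agents. Large groups of auxiliary agents who like a single
item are also used in \cite{SS}.\smallskip

3. In bargaining theory, monotonicity characterizes the proportional and the
Kalai-Smorodinsky solutions (\cite{K}, \cite{T83}). Dutta and Vohra
(\cite{DV}) combine a monotonicity axiom with equal division in one-commodity
economies, and obtain egalitarian equivalence. With Arrow-Debreu preferences,
the Competitive rule violates PM (\cite{CT}), and no efficient rule meets
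both RM and the Fair Share Guarantee (\cite{MT}). The latter impossibility
persists for bads with additive disutilities (\cite{BMSY}, \cite{BMSY2}). Our
Proposition 2 sharpens it into a description of all efficient and Resource
Monotonic rules.

\section{Division problems and division rules}

There are infinitely many potential agents and infinitely many potential
items. Until Subsection 5.4 all items are goods.

\begin{definition}
A problem is a triple $\Q=(N,A,u)$, where $N$ and $A$ are finite non empty
sets of agents and of goods, and $u\in \mathbb{R}_{+}^{N\times A}$.
\end{definition}

We set $n=|N|$. There is one unit of each good, so an allocation is a matrix
$z\geq 0$ with $\sum_{N}z_{i}=e^{A}=(1,\dots ,1)$. It \textit{achieves} the
utility profile $U=(u_{i}\cdot z_{i})_{i\in N}$, and $\Psi (\Q)$ is the set
of such profiles. We write $U(S)=\sum_{i\in S}U_{i}$. For non empty
$S\subseteq N$ and $B\subseteq A$, the subproblem $\Q[S,B]$ keeps the rows
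$S$ and the columns $B$ of $u$.

Agent $i$ \textit{likes} $a$ if $u_{ia}>0$, and \textit{eats} $a$ if
$z_{ia}>0$. An agent who likes nothing is \textit{null}, and a good that
nobody likes is \textit{useless}. We allow both, so that rows and columns can
be deleted freely. (Theorem 1 remains true if problems with null agents are
excluded: see the Remark in Subsection 6.3.) We use without further mention
that, at an efficient allocation, a good that is not useless is eaten only by
agents who like it.

\begin{definition}
A division rule $F$ selects a profile $F(\Q)\in \Psi (\Q)$ in every problem
$\Q$. It is ordinal if multiplying a row $u_{i}$ by $\lambda >0$ multiplies
$F_{i}$ by $\lambda $ and leaves the other coordinates unchanged.
\end{definition}

A rule may depend on the names of the agents and of the goods, and it need
not be ordinal.\footnote{Taking $F$ single-valued loses nothing. If a
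multivalued rule meets the axioms of Theorem 1 for all the profiles it
selects, which is how RM is defined in \cite{BMSY}, then the theorem applies
to each of its single-valued selections.}

\begin{definition}
The Competitive rule $F^{c}$ selects the unique profile in $\Psi (\Q)$
maximizing the product of the utilities of the non null agents.
\end{definition}

We use the Eisenberg-Gale theorem in the following form (\cite{EG}; Lemma 2
and Proposition 1 in \cite{BMSY}). Discard the null agents, let $z$ achieve
$U=F^{c}(\Q)$, and define the price $p_{a}=\max_{i}u_{ia}/U_{i}$. Then
\begin{equation}
z_{ia}>0\Longrightarrow \frac{u_{ia}}{U_{i}}=p_{a},\qquad \text{and so }
p\cdot z_{i}=1\text{ for all }i.  \label{eg}
\end{equation}

\section{Four axioms}

Each axiom is required in every problem $\Q=(N,A,u)$.\smallskip

\textbf{Efficiency} (EFF): no profile in $\Psi (\Q)$ Pareto dominates
$F(\Q)$.\smallskip

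\textbf{Resource Monotonicity} (RM): $F(\Q[N,B])\leq F(\Q)$ for all non empty
$B\subseteq A$.\smallskip

\textbf{Population Monotonicity} (PM): $F_{i}(\Q)\leq F_{i}(\Q[S,A])$
whenever $i\in S\subseteq N$.\smallskip

\textbf{Equal Split of One Good} (ES): if $A=\{a\}$ and everyone likes $a$,
then $F_{i}(\Q)=\frac{1}{n}u_{ia}$ for all $i$.\smallskip

The last axiom is implied by the \textit{Fair Share Guarantee} (FSG),
$F_{i}(\Q)\geq \frac{1}{n}u_{i}\cdot e^{A}$, and therefore by No Envy. For
ordinal rules it is also implied by \textit{Equal Treatment of Equals} (ETE),
which asks that $F_{i}(\Q)=F_{j}(\Q)$ whenever $u_{i}=u_{j}$.

\section{Characterizing the monotonic rules}

\subsection{Resource and Population Monotonicity}

\begin{theorem}
A rule dividing goods meets Efficiency, Resource Monotonicity, Population
Monotonicity and Equal Split of One Good if and only if it is the Competitive
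rule.
\end{theorem}

In particular $F^{c}$ is the only efficient rule meeting RM, PM and FSG, and
the only efficient ordinal rule meeting RM, PM and ETE.

The proof rests on two lemmas. The first one bounds the utilities in a
problem by those in its subproblems.

\begin{lemma}
Let $F$ meet the four axioms. Fix $\Q=(N,A,u)$ and non empty sets
$S\subseteq N$ and $B\subseteq A$.

\noindent $i)$ If no agent outside $S$ likes a good in $B$, then
$F_{i}(\Q)\geq F_{i}(\Q[S,B])$ for all $i\in S$.

\noindent $ii)$ If no agent in $S$ likes a good outside $B$, then
$F_{i}(\Q)\leq F_{i}(\Q[S,B])$ for all $i\in S$.

\noindent $iii)$ If $a$ is liked by at most $k$ agents, $k\geq 1$, then
$F_{i}(\Q)\geq \frac{1}{k}u_{ia}$ for all $i\in N$.
\end{lemma}

The second lemma concerns a simple kind of problem with two goods. Fix
integers $M,m\geq 1$ and numbers $v,v^{\prime }>0$ and
$\theta >\frac{M+m+1}{M}$. A \textit{link}
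$(S,T,S^{\prime };c,c^{\prime })$ with these parameters is the following
problem, with three disjoint groups of identical agents:
\begin{equation*}
\begin{array}{lcc}
& c & c^{\prime } \\
M\text{ agents in }S & v & 0 \\
m\text{ agents in }T & v & v/\theta \\
M\text{ agents in }S^{\prime } & 0 & v^{\prime }
\end{array}
\end{equation*}
Its \textit{leak} under an efficient rule is the amount $x$ of $c^{\prime }$
eaten by $T$. The utility profile determines the leak, because
\begin{equation}
U(S\cup T)=v\left( 1+\frac{x}{\theta }\right) ,\qquad
U(S^{\prime })=v^{\prime }(1-x).  \label{leak}
\end{equation}
Under the Competitive rule the leak is zero: the agents in $T$ find
$c^{\prime }$ too expensive.

\begin{lemma}
Let $F$ meet the four axioms. Fix the parameters of a link and $\eta >0$.
There is a finite set of potential agents and goods such that every link with
these parameters that uses none of them has a leak of at most $\eta $.
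\end{lemma}

To prove this we arrange many links in a circle. Efficiency forces one of the
leaks around the circle to vanish. We then cut the circle just before that
place. By PM the cut can affect this leak only by going around the whole
circle, and on the way its effect shrinks geometrically.

Theorem 1 is obtained as follows. A good shared by many agents who like
nothing else serves as a yardstick: by Lemma 1 it guarantees a known utility
to any other agent who likes it. We attach to an arbitrary problem $\Q$
several such goods, of slowly increasing sizes. Lemma 2 implies that the rule
leaves almost no room to transfer utility, one for one, from a richer group
to a poorer one. We use this fact twice. First, outsiders who value the goods
of $\Q$ at their competitive prices, and are slightly richer than the
competitive budget, get almost none of these goods. Second, in the presence
of these outsiders no agent of $\Q$ gets much more than her competitive
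utility.\smallskip

None of the four axioms is redundant.

\noindent \textit{Drop EFF.} Split each good equally among the agents who
like it.

\noindent \textit{Drop ES.} Order the potential agents, and give each good to
the first agent who likes it.

\noindent \textit{Drop RM.} Scale every non null row of $u$ so that it sums
to one, and split each good equally among its highest bidders.

\noindent \textit{Drop PM.} Give each good liked by only one agent to that
agent, and apply $F^{c}$ to the remaining goods. This rule is ordinal and
meets EFF, RM and No Envy. For $u_{1}=(1,1)$ and $u_{2}=(0,1)$ it selects
$(\frac{3}{2},\frac{1}{2})$, whereas $F^{c}$ selects $(1,1)$.\smallskip

The proof uses zero marginal utilities and arbitrarily large populations. We
make no claim about rules defined only on positive matrices, or only for
boundedly many agents. With at most two agents the theorem fails, as the
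Egalitarian rule then meets RM (\cite{BMSY}, Subsection 5.2) and the other
three axioms.

\subsection{Resource Monotonicity and Continuity}

A rule \textit{ignores null agents} if deleting a null agent does not change
the utilities of the others. The model of \cite{BMSY} takes this property and
ordinality for granted. For such rules PM follows from EFF, RM and a
regularity condition.\smallskip

\textbf{Continuity} (CONT): for all $N$ and $A$, the map
$u\mapsto F(N,A,u)$ is continuous on the set of matrices with no null row.

\begin{theorem}
An ordinal rule dividing goods and ignoring null agents meets Efficiency,
Resource Monotonicity, Continuity, and at least one of ETE and FSG, if and
only if it is the Competitive rule.
\end{theorem}

In \cite{BMSY} continuity is required only on strictly positive matrices.
That would not be enough here, because the rule under ``Drop PM'' agrees with
$F^{c}$ on those matrices.

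\subsection{Dividing a cake}

In a \textit{cake problem} the manna is a bounded Borel set
$C\subset \mathbb{R}$. Each $u_{i}$ is a finite atomless measure on $C$, and
an allocation is a Borel partition of $C$. The rule $F^{c}$ and the axioms
EFF, PM and FSG are defined as before. RM says that nobody gains when $C$ is
replaced by a Borel subset.\footnote{The formal definition in \cite{SS}
extends an interval to the right only; the authors note that their results
hold wherever the new piece is placed. We need RM for all enlargements.} ES
is required when $C$ is an interval and every $u_{i}$ is a positive multiple
of the Lebesgue measure.

\begin{proposition}
Theorem 1 holds for cake problems. In particular, maximizing the Nash product
is the only efficient rule to divide cakes that meets RM, PM and FSG.
\end{proposition}

\subsection{Dividing bads}

Now $u_{ia}$ is a marginal disutility and all items must be allocated.
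Efficiency means that no disutility can be lowered without raising another.
RM says that deleting bads raises no disutility. We keep the set $N$ fixed.

The \textit{scapegoat rule} of agent $i^{\ast }$ gives each bad to an agent
who does not mind it if there is one, and to $i^{\ast }$ otherwise.

\begin{proposition}
An ordinal rule dividing bads among the agents in $N$ meets Efficiency and
Resource Monotonicity if and only if it is the scapegoat rule of some agent.
\end{proposition}

So for bads, Efficiency and RM conflict not only with FSG but with any
requirement that two agents ever share the burden.

\section{Appendix: Proofs}

\subsection{Lemma 1}

$i)$ By RM, $F(\Q)\geq F(\Q[N,B])$. The agents outside $S$ are null in
$\Q[N,B]$, so the restriction of $F(\Q[N,B])$ to $S$ is an efficient profile
of $\Q[S,B]$. By PM it is at most $F(\Q[S,B])$, hence the two are equal.

\noindent $ii)$ By PM, $F_{i}(\Q)\leq F_{i}(\Q[S,A])$ for $i\in S$. The goods
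outside $B$ are useless in $\Q[S,A]$, so this problem has the same feasible
profiles as $\Q[S,B]$. Then RM and EFF give $F(\Q[S,A])=F(\Q[S,B])$.

\noindent $iii)$ If $i$ likes $a$, apply $i)$ to $B=\{a\}$ and the set $S$ of
agents who like $a$, and then use ES. Otherwise there is nothing to prove.
$\blacksquare $

\subsection{Lemma 2}

Suppose the statement fails. Then we can find as many links as we wish, with
pairwise disjoint sets of agents and of goods, each with a leak above
$\eta $. Pick $\rho $ and define $\eta ^{\prime }$ so that
\begin{equation*}
\frac{M+m+1}{M}<\rho <\theta ,\qquad
\eta ^{\prime }=\frac{1}{M+m+1}-\frac{1}{\rho M}>0.
\end{equation*}
Take $L\geq 2$ such links, where
$(\rho /\theta )^{L-1}<\min \{\eta ,\eta ^{\prime }\}$.\smallskip

\noindent \textit{Step 1. The circle.} Indices are read modulo $2L$. If the
$\ell $-th link is $(S,T,S^{\prime };c,c^{\prime })$ and $t=2\ell -1$, set
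\begin{equation*}
G_{t}=S\cup T,\quad T_{t}=T,\quad G_{t+1}=S^{\prime },\quad c_{t}=c,\quad
c_{t+1}=c^{\prime }.
\end{equation*}
For even $t$ let $T_{t}$ consist of one member of $G_{t}$, and give her the
marginal utility $\rho v^{\prime }$ for $c_{t+1}$. All other utilities across
different links are zero. This defines a problem $\RR$ in which every member
of $G_{t}$ values $c_{t}$ at $w_{t}$, the members of $T_{t}\subseteq G_{t}$
also value $c_{t+1}$ at $r_{t}w_{t}$, and all other entries are zero. Here
$(w_{t},r_{t})$ is $(v,1/\theta )$ for odd $t$ and $(v^{\prime },\rho )$ for
even $t$.

Consider $\RR_{t}=\RR[G_{t}\cup G_{t+1},\{c_{t},c_{t+1}\}]$. Let $\xi _{t}$
be the amount of $c_{t+1}$ that $T_{t}$ eats when $F$ is applied to
$\RR_{t}$, so the total utility of $G_{t}$ there is
$w_{t}(1+r_{t}\xi _{t})$. For odd $t$ the problem $\RR_{t}$ is one of our
links, and $\xi _{t}>\eta $. For even $t$, good $c_{t}$ is liked by $M$
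agents of $\RR_{t}$ and $c_{t+1}$ by $M+m+1$. Lemma 1 $iii)$ gives
\begin{equation*}
1+\rho \xi _{t}\geq \frac{M-1}{M}+\frac{\rho }{M+m+1},
\end{equation*}
that is, $\xi _{t}\geq \eta ^{\prime }$. Therefore
\begin{equation}
\xi _{t}>(\rho /\theta )^{L-1}\quad \text{for all }t.  \label{xi}
\end{equation}

\noindent \textit{Step 2. One leak vanishes in the circle.} Take an
allocation achieving $F(\RR)$, and let $x_{t}$ be the amount of $c_{t+1}$
eaten by $T_{t}$. The total utility of $G_{t}$ is
\begin{equation}
w_{t}(1-x_{t-1}+r_{t}x_{t}).  \label{total}
\end{equation}
Suppose all $x_{t}$ are positive, and pick $i_{t}\in T_{t}$ who eats
$c_{t+1}$. Since $\prod_{t}r_{t}=(\rho /\theta )^{L}<1$, there are
arbitrarily small $\varepsilon _{t}>0$ with
$\varepsilon _{t-1}>r_{t}\varepsilon _{t}$ for all $t$. Let each $i_{t}$ hand
$\varepsilon _{t}$ units of $c_{t+1}$ to $i_{t+1}$. Agent $i_{t}$ gains
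$w_{t}(\varepsilon _{t-1}-r_{t}\varepsilon _{t})>0$, contradicting EFF. So we
can fix $t$ with $x_{t}=0$.\smallskip

\noindent \textit{Step 3. Cutting the circle.} Let $\RR^{\prime }$ be $\RR$
without the agents in $G_{t-1}$. Define $x_{s}^{\prime }$ as above from an
allocation achieving $F(\RR^{\prime })$, with $x_{t-1}^{\prime }=0$. Formula
(\ref{total}), with $x^{\prime }$ in place of $x$, holds for all remaining
groups. Summing PM over the members of $G_{s}$ gives
\begin{equation*}
x_{s-1}^{\prime }-x_{s-1}\leq r_{s}(x_{s}^{\prime }-x_{s})\qquad
\text{for }s=t+1,\dots ,t+2L-2.
\end{equation*}
These $2L-2$ factors $r_{s}$ alternate between $\rho $ and $1/\theta $, and
the last difference on the right is at most $1$. Hence
$x_{t}^{\prime }=x_{t}^{\prime }-x_{t}\leq (\rho /\theta )^{L-1}$.

In $\RR^{\prime }$ only the agents in $G_{t}\cup G_{t+1}$ like $c_{t}$ or
$c_{t+1}$. By Lemma 1 $i)$ the group $G_{t}$ is at least as well off in
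$\RR^{\prime }$ as in $\RR_{t}$, so
$1+r_{t}x_{t}^{\prime }\geq 1+r_{t}\xi _{t}$. Thus
$\xi _{t}\leq (\rho /\theta )^{L-1}$, contradicting (\ref{xi}).
$\blacksquare $

\subsection{Theorem 1}

\paragraph{The Competitive rule meets the axioms.}

EFF and ES are clear. RM and PM are known (\cite{SS}, \cite{BMSY}). We
include a price comparison in the spirit of \cite{SS} that also covers null
agents.

Let $\Q^{\prime }$ be obtained from $\Q$ by adding goods or deleting agents.
Fix competitive allocations in both problems, with utilities $U,U^{\prime }$
and prices $p,p^{\prime }$. Suppose the set $J$ of remaining agents with
$U_{i}^{\prime }<U_{i}$ is not empty. Its members are non null in both
problems. Let $B$ be the set of goods with $p_{a}>0$ that members of $J$ eat
in $\Q$. If $i\in J$ eats $a\in B$ in $\Q$, and $j$ eats $a$ in
$\Q^{\prime }$, then $j$ likes $a$ and (\ref{eg}) gives
\begin{equation*}
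\frac{u_{ja}}{U_{j}^{\prime }}=p_{a}^{\prime }\geq
\frac{u_{ia}}{U_{i}^{\prime }}>\frac{u_{ia}}{U_{i}}=p_{a}\geq
\frac{u_{ja}}{U_{j}}.
\end{equation*}
So $j\in J$, which means that $J$ buys all of $B$ in $\Q^{\prime }$. This
yields the contradiction
$|J|\geq \sum_{B}p_{a}^{\prime }>\sum_{B}p_{a}\geq |J|$.

\paragraph{No other rule does.}

Let $F$ meet the four axioms and fix $\Q=(N,A,u)$ with $u\neq 0$. By Lemma 1
$i)$ and $ii)$ we may assume that $\Q$ has no null agent and no useless good.
The axioms are preserved if we change the utility unit of each agent in $N$,
by the same factor in all problems. So we may also assume
$F^{c}(\Q)=(1,\dots ,1)$. By (\ref{eg}) there are then an allocation $z^{c}$
and a price $p$ such that
\begin{equation}
u_{i}\cdot z_{i}^{c}=1\text{ and }u_{i}\leq p\text{ for all }i\in N,\qquad
p\cdot e^{A}=n.  \label{norm}
\end{equation}
We fix $\theta \in (1,2]$ and prove that $F_{i}(\Q)\leq \theta ^{9}$ for all
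$i\in N$. Letting $\theta \rightarrow 1$ gives $F(\Q)\leq F^{c}(\Q)$, and EFF
turns this into an equality.\smallskip

\noindent \textit{Step 1. The auxiliary problems.} Choose an integer $m$ with
$m(\theta -1)>2n$, and then an integer $M$ so large that
\begin{equation}
m\left( \frac{\theta M}{M+2m}-1\right) \geq 2n.  \label{par}
\end{equation}
In particular $m>2n$ and $\theta M>M+2m$. Set $W_{k}=\theta ^{k}M$. Let
$\eta >0$ be so small that
\begin{equation*}
\kappa :=\frac{2\eta W_{7}}{\theta -1}\leq 1,
\end{equation*}
and note that $\eta W_{7}\leq \kappa $. In Step 5 we will take $\eta $
smaller still, keeping $\theta ,m,M$ fixed.

For each $k\in \{1,3,4,5,7,8,9\}$ add to $\Q$ a good $c_{k}$ and a group
$S_{k}$ of $M$ agents, who value $c_{k}$ at $W_{k}$ and like nothing else.
Add also four groups $T_{3},T_{4},T_{7},T_{8}$ of $m$ identical agents each.
The remaining rows of the matrix are as follows, where blanks are zeros:
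\begin{equation*}
\begin{array}{c|cccccccc}
& A & c_{1} & c_{3} & c_{4} & c_{5} & c_{7} & c_{8} & c_{9} \\ \hline
i\in N & u_{i} & W_{1} &  &  &  &  &  & W_{9} \\
T_{3} &  & \theta W_{1} & W_{3} &  &  &  &  &  \\
T_{4} & p &  & W_{3} & W_{4} & W_{5} &  &  &  \\
T_{7} &  &  &  &  & \theta W_{5} & W_{7} &  &  \\
T_{8} &  &  &  &  &  & W_{7} & W_{8} & W_{9}
\end{array}
\end{equation*}
The \textit{value} of $x$ units of $c_{k}$ means $xW_{k}$. This is their
utility to any agent who likes $c_{k}$, except that $T_{3}$ gets $\theta $
times the value from $c_{1}$, and $T_{7}$ does so from $c_{5}$.

For $k=4$ and $k=8$, the subproblems
\begin{equation}
(S_{k},T_{k},S_{k-1};c_{k},c_{k-1})\quad \text{and}\quad
(S_{k-1},T_{k-1},S_{k-3};c_{k-1},c_{k-3})  \label{links}
\end{equation}
are links. We choose the new agents and goods outside the four finite sets
given by Lemma 2, so each of these four links has a leak of at most $\eta $.

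We work with three subproblems:
\begin{equation*}
\begin{array}{l|l|l}
& \text{agents} & \text{goods} \\ \hline
\PP^{0} & N,S_{4},T_{4} & A,c_{4} \\
\PP^{4} & N,S_{4},T_{4},\ S_{1},S_{3} & A,c_{4},\ c_{1},c_{3} \\
\PP^{8} & N,S_{4},T_{4},\ S_{5},S_{7},S_{8},S_{9},T_{8} &
A,c_{4},\ c_{5},c_{7},c_{8},c_{9}
\end{array}
\end{equation*}
The groups $T_{3}$ and $T_{7}$ appear only in Step 2. The goods of $\PP^{0}$
are liked only by agents of $\PP^{0}$, so Lemma 1 $i)$ gives
\begin{equation}
F_{j}(\PP^{0})\leq F_{j}(\PP^{k})\quad \text{for }k=4,8\text{ and every
agent }j\text{ of }\PP^{0}.  \label{up}
\end{equation}

\noindent \textit{Step 2. Little can be transferred from rich to poor.} Fix
$k\in \{4,8\}$ and an allocation $z$ achieving $U=F(\PP^{k})$. In $\PP^{k}$
only $S_{k}\cup T_{k}\cup S_{k-1}$ like $c_{k}$ or $c_{k-1}$. Lemma 1 $i)$
and (\ref{leak}), applied to the first link in (\ref{links}), give
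$U(S_{k-1})\geq (1-\eta )W_{k-1}$. Hence
\begin{equation}
\text{at }z\text{ the group }T_{k}\text{ eats at most }\eta \text{ units of }
c_{k-1}.  \label{small}
\end{equation}

Call $\gamma \in \lbrack 0,n]$ \textit{transferable} if, starting from $z$
and without touching $c_{k-1}$, we can redistribute the goods so that

\begin{itemize}
\item an amount of $c_{k-3}$ of value $\gamma $ is set aside;
\item the group $T_{k}$ loses at most $\gamma $ in total utility;
\item no agent outside $T_{k}$ loses.
\end{itemize}

\noindent We claim that \textit{every transferable $\gamma $ is at most
$\kappa $}.

Add the agents $T_{k-1}$ to $\PP^{k}$, and let $\widehat{U}$ be the profile
that $F$ selects in the resulting problem. By PM, $\widehat{U}_{j}\leq U_{j}$
for every agent $j$ of $\PP^{k}$. The agents of the second link in
(\ref{links}) like only the goods of that link, so Lemma 1 $ii)$ and
(\ref{leak}) give
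\begin{equation*}
\widehat{U}(S_{k-1})+\widehat{U}(T_{k-1})\leq (1+\eta )W_{k-1}.
\end{equation*}
Good $c_{k-1}$ is now liked by $M+2m$ agents, so Lemma 1 $iii)$ gives
$\widehat{U}(T_{k-1})\geq m\geq \theta \gamma $.

We build an allocation in the enlarged problem. Carry out the redistribution
above, and give the amount set aside to $T_{k-1}$, to whom it is worth
$\theta \gamma $. Then take back all of $c_{k-1}$, which was eaten by
$S_{k-1}$ and $T_{k}$, and hand out amounts of it with the following values:
\begin{equation*}
\widehat{U}(S_{k-1})\text{ to }S_{k-1},\qquad
\widehat{U}(T_{k-1})-\theta \gamma \text{ to }T_{k-1},\qquad
\gamma +\eta W_{k-1}\text{ to }T_{k}.
\end{equation*}
Each of these three groups now has at least its total utility at
$\widehat{U}$; for $T_{k}$ this uses (\ref{small}). The members of a group
are identical, so they can share its bundle in such a way that each member
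$j$ gets at least $\widehat{U}_{j}$. Every other agent $j$ has at least
$U_{j}\geq \widehat{U}_{j}$. The total value of $c_{k-1}$ that we need is at
most
\begin{equation*}
W_{k-1}+2\eta W_{k-1}-(\theta -1)\gamma .
\end{equation*}
If $\gamma >\kappa $ this is less than $W_{k-1}$. Then the construction is
feasible with some $c_{k-1}$ to spare, and $\widehat{U}$ is not efficient.
This proves the claim.\smallskip

\noindent \textit{Step 3. In $\PP^{0}$ the group $T_{4}$ gets almost nothing
from $A$.} Let $z$ achieve $U=F(\PP^{4})$. Let $y$ be the bundle of goods in
$A$ eaten by $T_{4}$, and set $\gamma =p\cdot y\leq n$. By Lemma 1 $iii)$,
\begin{equation*}
U_{i}\geq \frac{W_{1}}{M+n}\geq 1\quad \text{for all }i\in N.
\end{equation*}
By (\ref{norm}) the agents in $N$ get at most $n-\gamma $ in total from $A$.
So they eat an amount of $c_{1}$ of value at least $U(N)-n+\gamma $.

Take $y$ away from $T_{4}$. Replace the bundle of each $i\in N$ by
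$z_{i}^{c}$, together with an amount of $c_{1}$ of value $U_{i}-1\geq 0$.
Nobody in $N$ loses, $T_{4}$ loses $\gamma $, and an amount of $c_{1}$ of
value at least $\gamma $ is freed. Thus $\gamma $ is transferable, and
$\gamma \leq \kappa $. With (\ref{small}) we obtain
$U(S_{4}\cup T_{4})\leq W_{4}+\gamma +\eta W_{3}\leq W_{4}+2\kappa $.

Now fix an allocation $z^{0}$ achieving $F(\PP^{0})$, and let $y^{0}$ be the
bundle of goods in $A$ that $T_{4}$ eats at $z^{0}$. The total utility of
$S_{4}\cup T_{4}$ at $z^{0}$ is $W_{4}+p\cdot y^{0}$, so (\ref{up}) gives
\begin{equation}
p\cdot y^{0}\leq 2\kappa .  \label{nobuy}
\end{equation}

\noindent \textit{Step 4. In $\PP^{0}$ no agent of $N$ gets much more than
$1$.} Let $z$ achieve $U=F(\PP^{8})$. We first check that, for $k=4$ and
$k=8$, the group $T_{k}$ eats at $z$ an amount of $c_{k+1}$ of value at least
$n$.

In $\PP^{8}$ good $c_{k}$ is liked by $M+m$ agents, and $c_{k+1}$ by at most
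$M+2m$. Lemma 1 $iii)$ applied to the members of $S_{k}$ shows that $T_{k}$
gets at most $\frac{m}{M+m}W_{k}\leq m\theta ^{k}$ from $c_{k}$. Applied to
the members of $T_{k}$, and combined with (\ref{par}), it shows that
\begin{equation*}
U(T_{k})\geq m\theta ^{k}\frac{\theta M}{M+2m}\geq m\theta ^{k}+2n.
\end{equation*}
Apart from $c_{k}$ and $c_{k+1}$, the group $T_{k}$ has only one source of
utility in $\PP^{8}$. For $T_{4}$ it is $A$, which yields at most $n$. For
$T_{8}$ it is $c_{7}$, which yields at most $\eta W_{7}\leq n$ by
(\ref{small}). So at least $n$ comes from $c_{k+1}$.

Let $\gamma \leq n$ be the total utility that $N$ gets from $A$ at $z$. Let
$N$ hand everything it eats in $A$ to $T_{4}$, which gains at least
$\gamma $ by (\ref{norm}). In return $T_{4}$ sets aside an amount of $c_{5}$
of value $\gamma $. Finally $T_{8}$ compensates the members of $N$ with an
amount of $c_{9}$ of total value $\gamma $. Thus $\gamma $ is transferable,
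and $\gamma \leq \kappa $.

The agents of $\PP^{8}$ who like a good in $B=\{c_{7},c_{8},c_{9}\}$ form the
set $H=N\cup S_{7}\cup S_{8}\cup S_{9}\cup T_{8}$. Set $V=F(\PP^{8}[H,B])$.
By Lemma 1 $i)$, $U_{j}\geq V_{j}$ for all $j\in H$. Moreover
\begin{equation*}
V(H)=W_{7}+W_{8}+W_{9},\qquad U(H)=W_{7}+W_{8}+W_{9}+\gamma .
\end{equation*}
Hence $U_{i}\leq V_{i}+\kappa $ for all $i\in N$. In $\PP^{8}[H,B]$ the
agents in $N\cup S_{9}$ like only $c_{9}$, so Lemma 1 $ii)$ and ES give
$V_{i}\leq \frac{W_{9}}{M+n}\leq \theta ^{9}$. By (\ref{up}),
\begin{equation}
F_{i}(\PP^{0})\leq \theta ^{9}+\kappa \quad \text{for all }i\in N.
\label{cap}
\end{equation}

\noindent \textit{Step 5. Back to $\Q$.} Let $z$ achieve $U=F(\Q)$, and
suppose $U_{i}>\beta >\theta ^{9}$ for some $i$ and $\beta $. Start from
$R=\{i\}$. As long as some $j\in N\setminus R$ likes a good that a member of
$R$ eats at $z$, let this member give $j$ a little of that good, and add $j$
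to $R$. Take each gift so small that the giver keeps some of the good and
stays strictly above her target, which is $\beta $ for agent $i$ and $U_{j}$
for any other member $j$.

When the process stops, let $D$ be the set of goods that $R$ eats at $z$.
Nobody in $N\setminus R$ likes a good in $D$. We have found jointly feasible
shares $(z_{j}^{\prime })_{j\in R}$ of $D$ and a number $\sigma >0$ such that
\begin{equation*}
u_{i}\cdot z_{i}^{\prime }\geq \beta +\sigma ,\qquad
u_{j}\cdot z_{j}^{\prime }\geq U_{j}+\sigma \quad \text{for }
j\in R\setminus \{i\}.
\end{equation*}
None of this depends on $\eta $. So we can choose $\eta $ in Step 1 such that
$2\kappa <\sigma $ and $\theta ^{9}+\kappa \leq \beta $. Then
$F_{i}(\PP^{0})\leq \beta $ by (\ref{cap}). Also $F_{j}(\PP^{0})\leq U_{j}$
for all $j\in N$ by Lemma 1 $ii)$, because in $\PP^{0}$ these agents like
only goods in $A$.

We now improve upon $z^{0}$. The group $T_{4}$ keeps its bundle. The other
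agents outside $R$ keep what they eat outside $D$; they lose nothing, as they
do not like $D$. The members of $R$ receive the shares $z_{j}^{\prime }$,
reduced as needed to leave $y^{0}$ to $T_{4}$. By (\ref{norm}) and
(\ref{nobuy}) this reduction costs each of them at most $2\kappa <\sigma $.
Any leftover goes to anyone. Every member of $R$ is strictly better off than
at $z^{0}$ and nobody is worse off, contradicting EFF. Hence
$F_{i}(\Q)\leq \theta ^{9}$ for all $i\in N$. $\blacksquare $\medskip

\noindent \textit{Remark.} Suppose $F$ is defined, and meets the axioms, only
on problems without null agents. Extend it by ignoring null agents. The
extension meets EFF, PM and ES. We check that it meets RM, so that Theorem 1
applies.

Take $\Q$ without null agents and $B\subset A$. Let $S$ be the set of agents
who like a good in $B$; we may assume $\varnothing \neq S\neq N$. Form
$\Q_{\varepsilon }$ by adding a good $c$, worth $\varepsilon >0$ to each
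agent outside $S$ and nothing to those in $S$. By RM,
$F(\Q_{\varepsilon })\geq F(\Q)$. As $\varepsilon \rightarrow 0$ every limit
point of $F(\Q_{\varepsilon })$ is feasible in $\Q$, so by EFF
$F(\Q_{\varepsilon })\rightarrow F(\Q)$. By RM again,
$F(\Q_{\varepsilon })\geq F(\Q_{\varepsilon }[N,B\cup \{c\}])$. The
restriction of the last profile to $S$ is efficient in $\Q[S,B]$. It is also
at most $F(\Q[S,B])$, by the proof of Lemma 1 $ii)$, which creates no null
agent. So it equals $F(\Q[S,B])$, and in the limit
$F_{i}(\Q)\geq F_{i}(\Q[S,B])$ for all $i\in S$.

\subsection{Theorem 2}

The rule $F^{c}$ is ordinal, ignores null agents, and meets EFF, RM, ETE and
FSG. It meets CONT by Berge's theorem, because the profile maximizing the
Nash product is unique.

Conversely, a rule $F$ as in the statement meets ES. By Theorem 1 it is
enough to show that nobody loses when one agent $k$ leaves a problem
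$\Q=(N,A,u)$. As null agents are ignored, we may assume that there are none.
Write $\Q^{-}=\Q[N\setminus \{k\},A]$.

Form $\Q_{t}$ by adding a good $c$, worth $t>0$ to $k$ and nothing to the
others. By RM, $F_{j}(\Q)\leq F_{j}(\Q_{t})$ for $j\neq k$. Dividing row $k$
by $t$ does not change $F_{j}(\Q_{t})$. As $t\rightarrow \infty $ the
rescaled problem converges to a problem $\Q_{\infty }$, with no null agent,
in which $k$ likes only $c$. By CONT, $F_{j}(\Q)\leq F_{j}(\Q_{\infty })$.

Deleting $c$ from $\Q_{\infty }$ makes $k$ null, so RM gives
$F_{j}(\Q_{\infty })\geq F_{j}(\Q^{-})$ for all $j\neq k$. These agents get
utility only from $A$, and $F(\Q^{-})$ is efficient, so all these
inequalities are equalities. Thus $F_{j}(\Q)\leq F_{j}(\Q^{-})$.
$\blacksquare $

\subsection{Proposition 1}

We use the cake version of (\ref{eg}) from \cite{SS}. Discard the null
agents. The set of feasible profiles is compact and convex, so a unique
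profile $U$ maximizes the Nash product. Let $f_{i}$ be the density of $u_{i}$
with respect to $\mu =\sum_{i}u_{i}$, and let $p$ be the measure with density
$\max_{i}f_{i}/U_{i}$. A partition achieving $U$ gives $\mu $-almost every
point to an agent who attains this maximum. Hence every piece has price $1$,
and $u_{i}\leq U_{i}p$ as measures. The price comparison in Subsection 6.3,
applied to densities with respect to a common measure, shows that $F^{c}$
meets RM and PM. It also meets EFF and FSG, hence ES.

For the converse, say that $i$ likes a Borel set $B$ if $u_{i}(B)>0$. Parts
$i)$ and $ii)$ of Lemma 1 hold for Borel sets $B\subseteq C$, with the same
proof. As potential auxiliary goods take the intervals $[h,h+1)$,
$h\in \mathbb{Z}$, that are disjoint from $C$, and let all utilities be
uniform on each of them. These intervals behave as divisible goods, so
Lemma 1 $iii)$ and Lemma 2 apply to them.

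Steps 1 to 4 of Subsection 6.3 use the original manna only through
(\ref{norm}). They apply as written, with $C$ in place of $A$ and the measure
$p$ as the utility of $T_{4}$ on $C$. Identical agents can still share a
piece in any proportions, because the measures are atomless.

In Step 5, an agent $j$ joins $R$ when she likes the original piece of a
member of $R$. Since $\mu $ is atomless, the gift can be taken of positive
utility to $j$ and of arbitrarily small $\mu $-measure. The giver then stays
above her target, and whoever liked her original piece still likes what is
left of it. With $D$ the union of the original pieces of $R$, the rest of
Step 5 is unchanged. So is the Remark on null agents. $\blacksquare $

\subsection{Proposition 2}

A scapegoat rule is ordinal. It is efficient, because it minimizes the
disutility of $i^{\ast }$ subject to all others having zero disutility. It
meets RM because it treats each bad separately.

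Conversely, let $F$ be ordinal and meet EFF and RM. When the only bad is $a$
and everybody minds it, the share $s_{i}(a)$ of agent $i$ depends only on the
name $a$, by ordinality. We first adapt the two-bad example in Subsection 6.3
of \cite{BMSY}. Suppose $s_{i}(a)>0$ and $s_{j}(b)>0$, with $i\neq j$ and
$a\neq b$. Consider the problem with bads $a,b$ where
\begin{equation*}
u_{ia}=u_{jb}=K>\max \{1/s_{i}(a),1/s_{j}(b)\}
\end{equation*}
and all other entries are $1$. By RM the disutilities of $i$ and $j$ both
exceed $1$, so $i$ eats $a$ and $j$ eats $b$. Both gain by swapping equal
small amounts, contradicting EFF. It follows that there is an agent
$i^{\ast }$ with $s_{i^{\ast }}(a)=1$ for every potential bad $a$.

Now take any problem $\Q=(N,A,u)$. Add a bad $b$ with disutility
$K>u_{i^{\ast }}\cdot e^{A}$ for $i^{\ast }$ and $\varepsilon >0$ for
everyone else, where $\varepsilon $ is below every positive entry of $u$. By
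RM the disutility of $i^{\ast }$ in the new problem is at least $K$, so she
eats $b$. If some $j\neq i^{\ast }$ ate a bad $a\in A$ with $u_{ja}>0$, then
$j$ and $i^{\ast }$ would both gain by swapping equal small amounts of $a$
and $b$. So the disutility of $j$ is at most $\varepsilon $, and by RM
$F_{j}(\Q)\leq \varepsilon $. Letting $\varepsilon \rightarrow 0$ gives
$F_{j}(\Q)=0$ for all $j\neq i^{\ast }$. By EFF, $F(\Q)$ is the profile of
the scapegoat rule of $i^{\ast }$. $\blacksquare $

\end{document}
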